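\documentclass[10pt,a4paper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[hidelinks]{hyperref}

\newcommand{\bn}{{\bm n}}
\newcommand{\bp}{{\bm p}}
\newcommand{\be}{{\bm e}}
\newcommand{\bmu}{{\bm \mu}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\nab}{\nabla}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\jm}[1]{[\p_{\bmu}#1]}
\newcommand{\tbar}[1]{{\vert\kern-0.25ex\vert\kern-0.25ex\vert #1\vert\kern-0.25ex\vert\kern-0.25ex\vert}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
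\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[TraceFEM $C^0$ IP Methods of Arbitrary Order]{TraceFEM $C^0$ Interior Penalty Methods of Arbitrary Order for the Surface Biharmonic Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We analyze TraceFEM discretizations of the surface biharmonic equation that combine the symmetric $C^0$ interior penalty form with Lagrange elements of any degree $k\ge2$ and a surface approximation of any order $m\ge1$. One volume term, which penalizes the normal derivative with weight $h^{-3}$, gives stability in the full broken $H^2$ norm and a condition number $O(h^{-4})$, however the surface cuts the mesh. The error is $O(h^{k-1}+h^m)$ in the broken $H^2$ norm, $O(h^k+h^{m+1})$ in $H^1$ and, for $k\ge3$, $O(h^{k+1}+h^{m+1})$ in $L^2$. Examples show that these exponents are sharp and that the weight cannot be lowered. We also strengthen the error estimates for the quadratic method of Neilan and Wan, and prove that they hold without its facet penalty on gradient jumps.
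\end{abstract}

\maketitle

\section{Introduction}

The trace finite element method (TraceFEM) \cite{ORG} solves a surface PDE with the restrictions of finite element functions from a background mesh that is not fitted to the surface. For the Laplace--Beltrami equation, optimal convergence and conditioning are known for every polynomial degree. They rest on an isoparametric deformation of the background mesh \cite{Leh,GLR} and a volume penalty on the normal derivative \cite{GLR,BHLM18}.

For fourth-order surface problems, most results concern fitted meshes. Larsson and Larson \cite{LL} carried the quadratic $C^0$ interior penalty (IP) method \cite{Engel,BS} to polyhedral surfaces, and nonconforming elements on such surfaces are studied in \cite{WZ,GJZ}. Higher-order fitted methods are analyzed in \cite{NW25,Yang}. In particular, Yang \cite{Yang} obtains, for a reconstructed-Laplacian method on shape-regular surface meshes, the same energy and $L^2$ rates that we prove here for unfitted meshes.

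On unfitted meshes there is the mixed method analyzed in \cite{BR}, and the primal method of Neilan and Wan \cite{NW}, which is the closest earlier work. They use quadratic elements on a polyhedral surface and penalize the jumps of the gradient and the Hessian across background facets. For solutions in $H^4$ they prove an $O(h^2)$ bound in $L^2$ and an $O(h)$ bound in an energy norm. That norm contains the Laplace--Beltrami operator, but is shown to control the surface Hessian only with the loss of a factor $h$. Their computations suggest that the $H^1$ error is also $O(h^2)$ and that the facet penalty on gradient jumps is not needed for convergence.

In this paper we keep the IP form of \cite{LL,NW}, allow any degree $k\ge2$ and any geometric order $m\ge1$, and replace all facet terms by the normal derivative penalty with weight $h^{-3}$. For smooth data we prove
\begin{gather*}
\|\nab_{\Gamma_h}^2(u^e-u_h)\|_{\calK_h}\lesssim h^{k-1}+h^m,\qquad
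\|u-u_h^\ell\|_{H^1(\Gamma)}\lesssim h^k+h^{m+1},\\
\|u-u_h^\ell\|_{L^2(\Gamma)}\lesssim h^{\min(k+1,\,2k-2)}+h^{m+1},
\end{gather*}
uniformly in the position of the surface, together with the corresponding rates for solutions that are only in $H^3$. We are not aware of an earlier primal unfitted method for this problem with a proven energy rate above one. The same analysis applies to the scheme of \cite{NW}. It gives first-order convergence of the full surface Hessian and proves both of the numerical observations mentioned above.

The main step is a discrete $H^2$ estimate. On shape-regular meshes, such Miranda--Talenti estimates can be obtained by comparison with a $C^1$ finite element function \cite{NWu}. A cut surface mesh is not shape regular, so we compare with a truncated eigenfunction expansion on the exact surface instead. The normal derivative penalty then carries this comparison into the bulk, where inverse estimates are available.

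Section \ref{sec-problem} states the problem, and Section \ref{sec-prelim} collects geometric and scaling estimates. Section \ref{sec-method} defines the method and proves stability and consistency. The error estimates are Theorems \ref{thm:energy} and \ref{thm:lower} in Section \ref{sec-converge}. Section \ref{sec-sharp} contains the lower bounds. Stability with facet penalties is proved in the appendix.

\section{The surface biharmonic problem}\label{sec-problem}

Let $\Gamma\subset\bbR^3$ be a smooth, compact, connected surface without boundary, of any genus. It is given as the zero set of a smooth function $\phi$ with $\nab\phi\ne0$ on $\Gamma$. Let $d$ be the signed distance function, with the sign of $\phi$, and fix one of the two unit fields
\[
\bn=\nab d\qquad\text{or}\qquad \bn=\nab\phi/|\nab\phi|.
\]
Following the integral curves of $\bn$ defines a smooth projection $\bp$ onto $\Gamma$. For the first choice it is the closest point projection. For small $\delta$, the map $(\bp,\phi)$ is a diffeomorphism from a neighborhood $U$ of $\Gamma$ onto $\Gamma\times(-\delta,\delta)$, and we denote its inverse by $Y$. The extension of a function $\psi$ on $\Gamma$ is $\psi^e=\psi\circ\bp$, so that $\bn\cdot\nab\psi^e=0$. With $\bP=\mathbf I-\bn\otimes\bn$, the surface gradient, Hessian and Laplacian are
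\[
\nab_\Gamma\psi=\bP\nab\psi^e,\qquad \nab_\Gamma^2\psi=\bP\,\nab(\nab_\Gamma\psi)^e\,\bP,\qquad \Delta_\Gamma\psi={\rm tr}\,\nab_\Gamma^2\psi .
\]
We write $H^r=H^r(\Gamma)$, with $r$ always an integer, and $\langle\cdot,\cdot\rangle$ for the pairing of $H^{-1}$ with $H^1$.

For $f\in H^{-1}$ with $\langle f,1\rangle=0$, let $u\in H^3$ be the solution of
\begin{equation}\label{eq:pde}
\Delta_\Gamma^2u=f\quad\text{on }\Gamma,\qquad \int_\Gamma u=0 .
\end{equation}
Let $\lambda_i$ be the eigenvalues of $-\Delta_\Gamma$, and let $\psi_i$ be the coefficients of $\psi$ in an orthonormal eigenbasis. By elliptic regularity, $\sum_i(1+\lambda_i)^r\psi_i^2$ is equivalent to $\|\psi\|_{H^r}^2$. For $0<h\le1$, let $S_h$ be the $L^2(\Gamma)$ projection onto the eigenfunctions with $\lambda_i\le h^{-2}$. Then
\begin{equation}\label{eq:spectral}
\|\psi-S_h\psi\|_{H^s}\le Ch^{r-s}\|\psi\|_{H^r}\quad(s\le r),\qquad
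\|S_h\psi\|_{H^s}\le Ch^{r-s}\|\psi\|_{H^r}\quad(s\ge r).
\end{equation}

\section{Preliminaries}\label{sec-prelim}

Fix integers $k\ge2$ and $m\ge1$. The constants hidden in $\lesssim$, $\approx$ and $O(\cdot)$ depend neither on $h$ nor on the position of $\Gamma$ in the mesh. The mesh size $h$ is assumed to lie below a threshold that is also independent of this position. We write $(\cdot,\cdot)_D$ and $\|\cdot\|_D$ for the inner product and norm of $L^2(D)$. If $D$ is a collection of sets, the inner products are summed over its members.

\subsection{Approximate Geometries and Meshes}
Let $\calT_h^{\rm ext}$ be a conforming, shape-regular, quasi-uniform tetrahedral mesh of a bounded region containing $U$. Let $\phi_h$ be the piecewise linear interpolant of $\phi$. To exclude degenerate cuts we assume that $\phi\neq0$ at the vertices, but these values may be arbitrarily small. Set
\[
\hat\Gamma_h=\{\phi_h=0\},\qquad
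\hat\calT_h=\{\hat T\in\calT_h^{\rm ext}:\hat T\cap\hat\Gamma_h\ne\varnothing\},\qquad
\hat\Omega_h=\bigcup_{\hat T\in\hat\calT_h}\hat T .
\]
If $x_0\in\hat\Gamma_h$ and $\be=\bn(x_0)$, then
\begin{equation}\label{eq:graph}
\nab\phi_h=|\nab\phi(x_0)|\,\be+O(h)\quad\text{within distance $O(h)$ of }x_0 .
\end{equation}
In this region $\hat\Gamma_h$ is therefore a graph over the plane $\be^\perp$, with Lipschitz constant $O(h)$.

We call a continuous, injective, elementwise smooth map $\Theta_h:\hat\Omega_h\to U$ \emph{admissible of order $m$} if, on each $\hat T\in\hat\calT_h$,
\begin{gather}
|\Theta_h-{\rm id}|+h|D\Theta_h-\mathbf I|\lesssim h^2,\qquad |D^j\Theta_h|\lesssim1\quad(2\le j\le k+2),\label{eq:adm1}\\
|D^j(\phi\circ\Theta_h-\phi_h)|\lesssim h^{m+1-j}\quad(j=0,1,2).\label{eq:adm2}
\end{gather}

\begin{remark}\label{rem:maps}
The identity is admissible of order one and gives the geometry of \cite{NW}. For higher orders we follow \cite{Leh,GLR}. Define $\Psi(x)=x+\tau(x)\bn(x)$, where $\tau(x)$ is the small solution of $\phi(\Psi(x))=\phi_h(x)$. By the implicit function theorem, $\tau$ is a smooth function of $x$ and $(\phi_h-\phi)(x)$ that vanishes with its second argument. Hence $\Psi$ satisfies \eqref{eq:adm1}, and it satisfies \eqref{eq:adm2} for every $m$. Its Lagrange interpolant of degree $m$ differs from it by $O(h^{m+1-j})$ in $W^{j,\infty}(\hat T)$ for $j\le m+1$, and so satisfies \eqref{eq:adm1}--\eqref{eq:adm2} as well. Both maps are injective, because on a fixed neighborhood of $\Gamma$ they differ from the identity by a map of size $O(h^2)$ with derivative $O(h)$.
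\end{remark}

Fix an admissible map and set
\[
\Gamma_h=\Theta_h(\hat\Gamma_h),\quad \Omega_h=\Theta_h(\hat\Omega_h),\quad
\calT_h=\{\Theta_h(\hat T):\hat T\in\hat\calT_h\},\quad \calK_h=\{T\cap\Gamma_h:T\in\calT_h\}.
\]
Let $\calF_h$ be the set of faces shared by two elements of $\calT_h$, let $\calE_h$ be the set of edges of $\calK_h$, and put $\p\calK_h=\{\p K:K\in\calK_h\}$. Differential operators on $\Gamma_h$ act elementwise. Jumps and averages are denoted by $[\cdot]$ and $\{\cdot\}$. On an edge $E=\p K^+\cap\p K^-$ with outward unit co-normals $\bmu^\pm$ we write
\[
\jm{v}=\bmu^+\cdot\nab_{\Gamma_h}v^++\bmu^-\cdot\nab_{\Gamma_h}v^- .
\]

The next lemma is a form of the covering property in \cite{BHLM17}.

\begin{lemma}[Large Intersections]\label{lem:large}
There is $c>0$ with the following property. Call $\hat T\in\hat\calT_h$ \emph{large} if $\hat T\cap\hat\Gamma_h$ contains a disc of radius $ch$. Then every point of $\hat\Gamma_h$ is within distance $O(h)$ of a large element. Moreover, any two elements of $\hat\calT_h$ at distance $O(h)$ are joined by a chain of $O(1)$ elements of $\hat\calT_h$ in which consecutive elements share a face.
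\end{lemma}

\begin{proof}
By \eqref{eq:graph}, the points or cuts in question lie in a part of $\hat\Gamma_h$ that is a graph over a disc of radius $\approx h$. This part meets $O(1)$ elements, so one of the cuts has area $\gtrsim h^2$. A convex polygon with area $\gtrsim h^2$ and perimeter $\lesssim h$ has inradius $\gtrsim h$. The part remains connected when the vertices of the cuts are removed, which gives the chain.
\end{proof}

\subsection{Norm Correspondences}
As in \cite{Dziuk,Demlow}, we regard $\Gamma_h$ as a perturbation of the metric of $\Gamma$.

\begin{lemma}\label{lem:geom}
The map $\bp:\Gamma_h\to\Gamma$ is a uniformly bi-Lipschitz bijection. There are a function $J$ and a symmetric tangential matrix field $\bM$ on $\Gamma$ such that, for $\psi,\chi\in H^1$,
\begin{gather}
(\psi^e,\chi^e)_{\Gamma_h}=(J\psi,\chi)_\Gamma,\qquad
(\nab_{\Gamma_h}\psi^e,\nab_{\Gamma_h}\chi^e)_{\Gamma_h}=(\bM\nab_\Gamma\psi,\nab_\Gamma\chi)_\Gamma,\label{eq:change}\\
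|J-1|+|\bM-\bP|\lesssim h^{m+1}.\label{eq:JM}
\end{gather}
For smooth $\psi$ there holds, on each $K\in\calK_h$ and each $E\in\calE_h$ respectively,
\begin{equation}\label{eq:pointwise}
|\Delta_{\Gamma_h}\psi^e-(\Delta_\Gamma\psi)^e|\lesssim h^m\big(|\nab_\Gamma\psi|+|\nab_\Gamma^2\psi|\big)^e,\qquad
|\jm{\psi^e}|\lesssim h^{m+1}|\nab_\Gamma\psi|^e .
\end{equation}
\end{lemma}

\begin{proof}
On $\hat\Gamma_h$ the map $\bp\circ\Theta_h$ has derivative $\bP+O(h)$ and moves points by $O(h^2)$. By \eqref{eq:graph} it is bi-Lipschitz on parts of diameter $O(h)$, and hence on all of $\hat\Gamma_h$. The same holds for $\Theta_h$. The image of $\bp\circ\Theta_h$ is open and closed in $\Gamma$, so it equals $\Gamma$.

The restriction of $\bp\circ\Theta_h$ to a planar cut, and its inverse, have bounded first and second derivatives. Define $\rho$ on $\Gamma$ by $\rho\circ\bp=\phi$ on $\Gamma_h$. Since $\phi_h=0$ on $\hat\Gamma_h$, \eqref{eq:adm2} gives $|\nab_\Gamma^j\rho|\lesssim h^{m+1-j}$ on each $\bp(K)$ for $j=0,1,2$. The parametrization $y\mapsto Y(y,\rho(y))$ of $\Gamma_h$ induces on the tangent planes of $\Gamma$ the metric
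\[
\bG=\bG_0(y,\rho)+{\bm b}(y,\rho)\otimes\nab_\Gamma\rho+\nab_\Gamma\rho\otimes{\bm b}(y,\rho)+c(y,\rho)\,\nab_\Gamma\rho\otimes\nab_\Gamma\rho ,
\]
with smooth coefficients that do not depend on $h$. Here $\bG_0(y,0)=\bP$, and ${\bm b}(y,0)=0$ because $\bn$ is normal to $\Gamma$. Therefore, on each $\bp(K)$,
\[
|\bG-\bP|\lesssim h^{m+1}+h^{2m}\lesssim h^{m+1},\qquad |\nab_\Gamma(\bG-\bP)|\lesssim h^m+h^{2m-1}\lesssim h^m .
\]
Set $J=(\det\bG)^{1/2}$ and $\bM=J\bG^{-1}$, with the determinant and inverse taken on the tangent plane. Then \eqref{eq:change} holds, and $J-1$ and $\bM-\bP$ obey the same two bounds as $\bG-\bP$.

In this parametrization $\Delta_{\Gamma_h}\psi^e$ equals $J^{-1}{\rm div}_\Gamma(\bM\nab_\Gamma\psi)$, which gives the first bound in \eqref{eq:pointwise}. The flux $\bmu^\pm\cdot\nab_{\Gamma_h}\psi^e\,ds$ on $E$ equals $\bmu_\Gamma^\pm\cdot\bM^\pm\nab_\Gamma\psi\,ds$ on $\bp(E)$, where $\bmu_\Gamma^\pm$ are the co-normals of $\bp(K^\pm)$. As $\bmu_\Gamma^+=-\bmu_\Gamma^-$, the second bound follows from \eqref{eq:JM}.
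\end{proof}

The lift $v^\ell$ of a function $v$ is defined by $v^\ell\circ\bp=v$ on $\Gamma_h$. By Lemma \ref{lem:geom}, lifting preserves the $L^2$ norm and the $H^1$ seminorm up to constants. In particular, the Poincar\'e inequality holds uniformly on $\Gamma_h$. Since $|\phi|\lesssim h$ on $\Omega_h$, Fubini's theorem in the coordinates $(\bp,\phi)$ gives
\begin{equation}\label{eq:band}
\|\psi^e\|_{H^j(\Omega_h)}\lesssim h^{1/2}\|\psi\|_{H^j}\qquad(j\ge0).
\end{equation}
By \eqref{eq:adm1} the elements of $\calK_h$ have bounded curvature. Hence a smooth function $v$ on $T\in\calT_h$ satisfies
\begin{equation}\label{eq:hess}
|\nab_{\Gamma_h}^2v|\lesssim|\nab v|+|\nab^2v|\quad\text{on }T\cap\Gamma_h .
\end{equation}

\subsection{Finite Element Spaces}
We use the mapped Lagrange spaces
\[
V_h=\{v\in C^0(\Omega_h):\ v\circ\Theta_h|_{\hat T}\in\mathbb P_k(\hat T)\ \ \forall\hat T\in\hat\calT_h\},\qquad
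V_{h,0}=\Big\{v\in V_h:\int_{\Gamma_h}v=0\Big\},
\]
and denote the nodal interpolant onto $V_h$ by $\pi_h$.

\subsection{Scaling Estimates}
For a piecewise smooth function $v$ on $\Omega_h$ and $j=0,1,2$, let
\[
N_j(v)^2=h^2\sum_{T\in\calT_h}\|\nab^jv\|_{L^\infty(T)}^2 .
\]
Estimating each integral by the measure of its domain gives
\begin{equation}\label{eq:N}
\|\nab^jv\|_{\calK_h}+h^{1/2}\|\nab^jv\|_{\p\calK_h}+\|[\nab^jv]\|_{\calF_h}+h^{-1/2}\|\nab^jv\|_{\calT_h}\lesssim N_j(v).
\end{equation}
The inverse estimates on $\hat T$ and \eqref{eq:adm1} give
\begin{equation}\label{eq:inverse}
N_j(v)\lesssim h^{-j-1/2}\|v\|_{\Omega_h}\qquad\forall v\in V_h .
\end{equation}

\begin{lemma}\label{lem:interp0}
Let $2\le r\le k+1$, $\psi\in H^r$ and $z=S_h\psi$. Then
\[
N_j(z^e-\pi_hz^e)\lesssim h^{r-j}\|\psi\|_{H^r}\qquad(j=0,1,2).
\]
\end{lemma}

\begin{proof}
In three dimensions $H^{k+2}$ embeds in $W^{2,\infty}$. The Bramble--Hilbert lemma for $z^e\circ\Theta_h$ on $\hat T$, the chain rule and \eqref{eq:adm1} yield
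\[
h^j\|\nab^j(z^e-\pi_hz^e)\|_{L^\infty(T)}\lesssim h^{-3/2}\big(h^{k+1}\|z^e\|_{H^{k+1}(T)}+h^{k+2}\|z^e\|_{H^{k+2}(T)}\big).
\]
Square, sum over $T$, and apply \eqref{eq:band} and \eqref{eq:spectral}.
\end{proof}

The usual trace inequality fails on a single small cut, but its summed form remains true.

\begin{lemma}[Trace Inequality]\label{lem:trace}
For all $w\in H^1(\Gamma_h)$,
\[
h^{1/2}\|w\|_{\p\calK_h}\lesssim\|w\|_{\Gamma_h}+h\|\nab_{\Gamma_h}w\|_{\Gamma_h}.
\]
\end{lemma}

\begin{proof}
It suffices to work on $\hat\Gamma_h$. Near a given edge, project $\hat\Gamma_h$ onto the plane $\be^\perp$ of \eqref{eq:graph}. The edge becomes a segment, which lies in one side of a square of side length $\approx h$. Apply the scaled trace inequality on this square and sum over the edges. The parts of $\hat\Gamma_h$ above the squares have bounded overlap, since each tetrahedron contributes at most four edges.
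\end{proof}

The following inequality goes back to \cite[Lemma 7.8]{GLR} and \cite{BHLM18}. We prove it under the present assumptions.

\begin{lemma}\label{lem:normal}
Let $\tilde\bn_h$ be a vector field with $|\tilde\bn_h-\bn|\lesssim h$ on $\Omega_h$. Then
\[
\|v\|_{\Omega_h}\lesssim h^{1/2}\|v\|_{\Gamma_h}+h\|\tilde\bn_h\cdot\nab v\|_{\Omega_h}\qquad\forall v\in V_h .
\]
\end{lemma}

\begin{proof}
Put $\hat v=v\circ\Theta_h$ and fix $\hat T\in\hat\calT_h$. Let $b_+$ and $b_-$ be vertices of $\hat T$ at which $\phi_h$ is largest and smallest. By symmetry we may assume $\phi_h(b_+)\ge-\phi_h(b_-)>0$. Let $x_0$ be the zero of $\phi_h$ on the edge from $b_-$ to $b_+$. The hat function of $b_-$ is at least $1/2$ at $x_0$. Hence a ball $\omega$ of radius $\approx h$ about $x_0$ is covered by elements of $\calT_h^{\rm ext}$ that have $b_-$ as a vertex. Such an element is cut as soon as it contains a point with $\phi_h\ge0$. Thus
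\[
\omega\cap\{\phi_h\ge0\}\subset\hat\Omega_h .
\]

On $\hat T_+=b_++\frac12(\hat T-b_+)$ we have $\phi_h\ge0$. For $0<\tau<1$, the tetrahedron $D=x_0+\tau(\hat T_+-x_0)$ lies in $\hat T$, and $0\le\phi_h\lesssim\tau h$ on it. Let $\be=\bn(x_0)$. By \eqref{eq:graph}, the ray from $x\in D$ in the direction $-\be$ reaches $\hat\Gamma_h$ after a length $\lesssim\tau h$. We fix $\tau\approx1$ so small that all these segments lie in $\omega$, and hence in $\hat\Omega_h$. Equivalence of norms on polynomials and integration along the segments give
\[
\|\hat v\|_{\hat T}^2\lesssim\|\hat v\|_D^2\lesssim h\|\hat v\|_{\hat\Gamma_h\cap\omega}^2+h^2\|\be\cdot\nab\hat v\|_{\hat\Omega_h\cap\omega}^2 .
\]
On $\hat\Omega_h\cap\omega$ we have $|(D\Theta_h)\be-\tilde\bn_h\circ\Theta_h|\lesssim h$. Summing over $\hat T$ therefore gives
\[
\|v\|_{\Omega_h}^2\lesssim h\|v\|_{\Gamma_h}^2+h^2\|\tilde\bn_h\cdot\nab v\|_{\Omega_h}^2+h^4\|\nab v\|_{\Omega_h}^2 .
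\]
The last term is $\lesssim h^2\|v\|_{\Omega_h}^2$ and can be absorbed.
\end{proof}

\section{$C^0$ Interior Penalty Method}\label{sec-method}

Let $W=V_h+\{\psi^e:\psi\in H^3\}$. On $W$ we define $A_h=a_h+s_h$, where
\begin{align*}
a_h(v,w)&=(\Delta_{\Gamma_h}v,\Delta_{\Gamma_h}w)_{\calK_h}-(\{\Delta_{\Gamma_h}v\},\jm{w})_{\calE_h}-(\jm{v},\{\Delta_{\Gamma_h}w\})_{\calE_h}\\
&\qquad+\frac\sigma h(\jm{v},\jm{w})_{\calE_h}
\end{align*}
is the form of \cite{LL,NW}. For a fixed $\gamma>0$ we consider two stabilizations.

\emph{Volume stabilization.} For any $k\ge2$ and $m\ge1$,
\begin{equation}\label{eq:V}
s_h(v,w)=\frac\gamma{h^3}(\tilde\bn_h\cdot\nab v,\tilde\bn_h\cdot\nab w)_{\Omega_h},\qquad\text{where }\|\tilde\bn_h-\bn\|_{L^\infty(\Omega_h)}\lesssim h^k .\tag{V}
\end{equation}
With $\bn=\nab\phi/|\nab\phi|$ one may take $\tilde\bn_h=\nab\pi_h\phi/|\nab\pi_h\phi|$, so the distance function is not needed.

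\emph{Facet stabilization.} For $k=2$, $m=1$, $\Theta_h={\rm id}$ and $\bn=\nab d$,
\begin{equation}\label{eq:F}
s_h(v,w)=\beta_h([\nab v],[\nab w])_{\calF_h}+\gamma([\nab^2v],[\nab^2w])_{\calF_h},\qquad\text{where }0\le\beta_h\lesssim h^{-2}.\tag{F}
\end{equation}
The method analyzed in \cite{NW} has $\beta_h=\gamma$. The choices $\beta_h\approx h^{-2}$ and $\beta_h=0$ are tested there numerically.

Unless stated otherwise, the results below hold for both \eqref{eq:V} and \eqref{eq:F}. Given $f_h\in L^2(\Gamma_h)$, we seek $u_h\in V_{h,0}$ with
\begin{equation}\label{eq:method}
A_h(u_h,v)=(f_h,v)_{\Gamma_h}\qquad\forall v\in V_{h,0}.
\end{equation}
The data error is measured by
\[
\delta_h=\|f-Jf_h^\ell\|_{H^{-1}} .
\]
If $f\in L^2(\Gamma)$ and $f_h=f^e$, then $\delta_h\lesssim h^{m+1}\|f\|_\Gamma$. Subtracting from $f_h$ its mean, which is $O(\delta_h)$, does not change \eqref{eq:method}. We may therefore assume $\int_{\Gamma_h}f_h=0$. Then \eqref{eq:method} holds for all $v\in V_h$.

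We use three seminorms on $W$, all of which vanish on constants:
\begin{align*}
|v|_h^2&=\|\Delta_{\Gamma_h}v\|_{\calK_h}^2+h^{-1}\|\jm{v}\|_{\calE_h}^2,\\
\|v\|_h^2&=|v|_h^2+s_h(v,v),\\
\tbar{v}_h^2&=\|v\|_h^2+\|\nab_{\Gamma_h}^2v\|_{\calK_h}^2+h\|\nab_{\Gamma_h}^2v\|_{\p\calK_h}^2 .
\end{align*}
By \eqref{eq:hess} and \eqref{eq:N}, every piecewise smooth $v\in W$ satisfies
\begin{equation}\label{eq:tN}
\tbar{v}_h\lesssim h^{-1}N_1(v)+N_2(v).
\end{equation}
For $\psi\in H^3$ we set
\[
g_\psi=\Delta_{\Gamma_h}\psi^e-(\Delta_\Gamma\psi)^e,\qquad \|\psi\|_*=\|\psi\|_{H^2}+h\|\psi\|_{H^3},\qquad \epsilon_h=h^m+h^{k-1}.
\]

\begin{lemma}\label{lem:ext}
For $\psi\in H^3$ there holds $\tbar{\psi^e}_h\lesssim\|\psi\|_*$ and
\begin{equation}\label{eq:defect}
\|g_\psi\|_{\calK_h}+h^{1/2}\|g_\psi\|_{\p\calK_h}+h^{-1/2}\|\jm{\psi^e}\|_{\calE_h}+s_h(\psi^e,\psi^e)^{1/2}\lesssim\epsilon_h\|\psi\|_* .
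\end{equation}
\end{lemma}

\begin{proof}
By density we may take $\psi$ smooth. Let $q=(|\nab_\Gamma\psi|+|\nab_\Gamma^2\psi|)^e$. Lemma \ref{lem:trace}, applied to the components of $(\nab_\Gamma\psi)^e$ and $(\nab_\Gamma^2\psi)^e$, gives $\|q\|_{\calK_h}+h^{1/2}\|q\|_{\p\calK_h}\lesssim\|\psi\|_*$. With \eqref{eq:pointwise} this bounds the first three terms of \eqref{eq:defect}. The last term vanishes for \eqref{eq:F}. For \eqref{eq:V} it is $\lesssim h^{k-1}\|\psi\|_{H^1}$, by \eqref{eq:band} and $\tilde\bn_h\cdot\nab\psi^e=(\tilde\bn_h-\bn)\cdot\nab\psi^e$. Finally, $|\nab_{\Gamma_h}^2\psi^e|\lesssim q$ by \eqref{eq:hess}, and the bound for $\tbar{\psi^e}_h$ follows.
\end{proof}

\subsection{Discrete $H^2$ Estimates}
Elementwise integration by parts gives
\begin{equation}\label{eq:green}
(\Delta_{\Gamma_h}v,w)_{\calK_h}-(\jm{v},w)_{\calE_h}=-(\nab_{\Gamma_h}v,\nab_{\Gamma_h}w)_{\Gamma_h}\qquad\forall v\in W,\ w\in H^1(\Gamma_h).
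\end{equation}
From this identity we deduce that a function with bounded $|v|_h$ is within $O(h^2)$ of a function that is bounded in $H^2$. The stabilization plays no role in this step.

\begin{lemma}[Smoothing]\label{lem:smooth}
For $v\in W$ and $w\in H^1$,
\begin{equation}\label{eq:weak}
|(\nab_\Gamma v^\ell,\nab_\Gamma w)_\Gamma|\lesssim|v|_h\big(\|w\|_\Gamma+h\|\nab_\Gamma w\|_\Gamma\big).
\end{equation}
If moreover $\int_{\Gamma_h}v=0$ and $z=S_hv^\ell$, then
\begin{equation}\label{eq:smooth}
\|v^\ell\|_{H^1}+\|z\|_*+h^{-2}\|v^\ell-z\|_\Gamma\lesssim|v|_h .
\end{equation}
\end{lemma}

\begin{proof}
We may assume $\int_{\Gamma_h}v=0$ throughout. By \eqref{eq:green}, Lemma \ref{lem:trace} and \eqref{eq:change},
\[
|(\bM\nab_\Gamma v^\ell,\nab_\Gamma w)_\Gamma|\lesssim|v|_h\big(\|w\|_\Gamma+h\|\nab_\Gamma w\|_\Gamma\big).
\]
Taking $w=v^\ell$ and using the Poincar\'e inequality gives $\|v^\ell\|_{H^1}\lesssim|v|_h$. Since $|\bM-\bP|\lesssim h^2$, estimate \eqref{eq:weak} follows.

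The function $w=-\Delta_\Gamma z$ lies in the range of $S_h$, so $h\|\nab_\Gamma w\|_\Gamma\le\|w\|_\Gamma$. By orthogonality and \eqref{eq:weak},
\[
\|\Delta_\Gamma z\|_\Gamma^2=(\nab_\Gamma z,\nab_\Gamma w)_\Gamma=(\nab_\Gamma v^\ell,\nab_\Gamma w)_\Gamma\lesssim|v|_h\|\Delta_\Gamma z\|_\Gamma .
\]
Together with $\|z\|_\Gamma\le\|v^\ell\|_\Gamma$ and \eqref{eq:spectral}, this gives $\|z\|_*\lesssim\|z\|_{H^2}\lesssim|v|_h$.

The function $w=v^\ell-z$ lies in the kernel of $S_h$, so $\|w\|_\Gamma\le h\|\nab_\Gamma w\|_\Gamma$. Hence
\[
\|\nab_\Gamma w\|_\Gamma^2=(\nab_\Gamma v^\ell,\nab_\Gamma w)_\Gamma\lesssim h|v|_h\|\nab_\Gamma w\|_\Gamma ,
\]
and so $\|w\|_\Gamma\lesssim h^2|v|_h$.
\end{proof}

\begin{theorem}[Discrete $H^2$ Estimate]\label{thm:H2}
There holds
\begin{equation}\label{eq:H2}
\tbar{v}_h\lesssim\|v\|_h\qquad\forall v\in V_h .
\end{equation}
For the stabilization \eqref{eq:V} there also holds
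\begin{equation}\label{eq:bulk}
h^{-1/2}\sum_{j=0}^2\|\nab^jv\|_{\calT_h}+h^{-1}\|[\nab v]\|_{\calF_h}+\|[\nab^2v]\|_{\calF_h}\lesssim\|v\|_h\qquad\forall v\in V_{h,0}.
\end{equation}
\end{theorem}

\begin{proof}
The case \eqref{eq:F} is treated in Appendix \ref{sec-app}. Consider \eqref{eq:V}. We may assume $v\in V_{h,0}$. Set
\[
z=S_hv^\ell,\qquad\eta=z^e-\pi_hz^e,\qquad\xi=v-\pi_hz^e\in V_h .
\]
Lemma \ref{lem:interp0} with $\psi=z$ and $r=2$, together with \eqref{eq:smooth}, gives $N_j(\eta)\lesssim h^{2-j}|v|_h$. Since $\xi=(v-z^e)+\eta$, it follows from \eqref{eq:smooth} and \eqref{eq:N} that
\[
\|\xi\|_{\Gamma_h}\lesssim h^2|v|_h .
\]
Next, $\tilde\bn_h\cdot\nab\xi=\tilde\bn_h\cdot\nab v-(\tilde\bn_h-\bn)\cdot\nab z^e+\tilde\bn_h\cdot\nab\eta$. By \eqref{eq:band} and \eqref{eq:N},
\[
\|\tilde\bn_h\cdot\nab\xi\|_{\Omega_h}\lesssim h^{3/2}s_h(v,v)^{1/2}+h^{k+1/2}\|z\|_{H^1}+h^{1/2}N_1(\eta)\lesssim h^{3/2}\|v\|_h .
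\]
Lemma \ref{lem:normal} now gives $\|\xi\|_{\Omega_h}\lesssim h^{5/2}\|v\|_h$. By \eqref{eq:inverse},
\begin{equation}\label{eq:close}
N_j(v-z^e)\le N_j(\xi)+N_j(\eta)\lesssim h^{2-j}\|v\|_h\qquad(j=0,1,2).
\end{equation}
Write $v=z^e+(v-z^e)$. Then \eqref{eq:H2} follows from Lemma \ref{lem:ext}, \eqref{eq:smooth}, \eqref{eq:tN} and \eqref{eq:close}. Estimate \eqref{eq:bulk} follows in the same way from \eqref{eq:band} and \eqref{eq:N}, because the derivatives of $z^e$ have no jumps.
\end{proof}

Thus the energy norm for \eqref{eq:V} controls both facet terms of \eqref{eq:F}, although neither is part of the method.

\subsection{Coercivity and Continuity}

\begin{lemma}\label{lem:coercive}
For each $\gamma>0$ there is $\sigma_0$, independent of $h$ and of the position of $\Gamma$, such that for every fixed $\sigma\ge\sigma_0$
\[
A_h(v,v)\gtrsim\tbar{v}_h^2\quad\forall v\in V_h,\qquad |A_h(v,w)|\lesssim\tbar{v}_h\tbar{w}_h\quad\forall v,w\in W .
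\]
\end{lemma}

\begin{proof}
Continuity is the Cauchy--Schwarz inequality. For $v\in V_h$ put $b=h^{-1/2}\|\jm{v}\|_{\calE_h}$. By \eqref{eq:H2}, $h^{1/2}\|\{\Delta_{\Gamma_h}v\}\|_{\calE_h}\le C\|v\|_h$ with $C$ independent of $\sigma$. Hence
\[
A_h(v,v)\ge\|v\|_h^2-2Cb\|v\|_h+(\sigma-1)b^2\ge\tfrac12\|v\|_h^2+(\sigma-1-2C^2)b^2 .
\]
Take $\sigma_0=1+2C^2$ and use \eqref{eq:H2} again.
\end{proof}

From now on $\sigma\ge\sigma_0$ is fixed.

\begin{corollary}\label{cor:cond}
Problem \eqref{eq:method} has a solution, and its restriction to $\Gamma_h$ is unique. For \eqref{eq:V} the solution is unique in $V_{h,0}$, the kernel of the nodal stiffness matrix on $V_h$ consists of the constants, and the ratio of its largest to its smallest positive eigenvalue is $O(h^{-4})$.
\end{corollary}

\begin{proof}
The form $A_h$ is symmetric and positive semidefinite on $V_{h,0}$. By Lemma \ref{lem:coercive} and \eqref{eq:smooth}, the functions in its kernel vanish on $\Gamma_h$. The right-hand side of \eqref{eq:method} vanishes on such functions, which proves the first claim.

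For \eqref{eq:V}, let $v\in V_h$ have nodal vector $\mathbf v$ and mean $\bar v$ over $\Gamma_h$. We have $\|v\|_{\Omega_h}^2\approx h^3|\mathbf v|^2$. So \eqref{eq:bulk}, \eqref{eq:tN} and \eqref{eq:inverse} give
\[
h^2|\mathbf v-\bar v\mathbf 1|^2\lesssim A_h(v,v)\lesssim h^{-2}|\mathbf v|^2 .
\]
If $\mathbf v\perp\mathbf 1$, then $|\mathbf v-\bar v\mathbf 1|\ge|\mathbf v|$, and the remaining claims follow.
\end{proof}

\begin{remark}
For \eqref{eq:F} with $\beta_h=0$ the solution is never unique in the bulk. Indeed, $\phi_h\in V_{h,0}$ vanishes on $\Gamma_h$ and has zero elementwise Hessian, so it lies in the kernel of $A_h$. The estimates below hold for every solution.
\end{remark}

\subsection{Geometric Consistency Estimates}
For $\psi,\chi\in H^3$ and $v\in W$ define
\begin{align*}
R_h(\psi;v)&=A_h(\psi^e,v)-\langle\Delta_\Gamma^2\psi,v^\ell\rangle,\\
G_h(\psi,\chi)&=((\bM-\bP)\nab_\Gamma\Delta_\Gamma\psi,\nab_\Gamma\chi)_\Gamma+((\bM-\bP)\nab_\Gamma\psi,\nab_\Gamma\Delta_\Gamma\chi)_\Gamma\\
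&\qquad+((J-1)\Delta_\Gamma\psi,\Delta_\Gamma\chi)_\Gamma .
\end{align*}
By \eqref{eq:JM},
\begin{equation}\label{eq:G}
|G_h(\psi,\chi)|\lesssim h^{m+1}\|\psi\|_{H^3}\|\chi\|_{H^3}.
\end{equation}

\begin{lemma}\label{lem:consistency}
For $\psi,\chi\in H^3$ and $v\in W$,
\begin{align}
|R_h(\psi;v)|&\lesssim\epsilon_h\|\psi\|_{H^3}\tbar{v}_h,\label{eq:R1}\\
|R_h(\psi;\chi^e)+G_h(\psi,\chi)|&\lesssim\epsilon_h^2\|\psi\|_*\|\chi\|_* .\label{eq:R2}
\end{align}
\end{lemma}

\begin{proof}
Insert $\Delta_{\Gamma_h}\psi^e=(\Delta_\Gamma\psi)^e+g_\psi$ into $a_h(\psi^e,v)$, and apply \eqref{eq:green} with $w=(\Delta_\Gamma\psi)^e$. Since $\langle\Delta_\Gamma^2\psi,v^\ell\rangle=-(\nab_\Gamma\Delta_\Gamma\psi,\nab_\Gamma v^\ell)_\Gamma$, \eqref{eq:change} gives
\begin{align*}
R_h(\psi;v)&=-((\bM-\bP)\nab_\Gamma\Delta_\Gamma\psi,\nab_\Gamma v^\ell)_\Gamma\\
&\quad+(g_\psi,\Delta_{\Gamma_h}v)_{\calK_h}-(\jm{\psi^e},\{\Delta_{\Gamma_h}v\})_{\calE_h}\\
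&\quad-(\{g_\psi\},\jm{v})_{\calE_h}+\frac\sigma h(\jm{\psi^e},\jm{v})_{\calE_h}+s_h(\psi^e,v).
\end{align*}
Estimate \eqref{eq:R1} follows from \eqref{eq:JM}, \eqref{eq:smooth} and \eqref{eq:defect}.

Now let $v=\chi^e$. By \eqref{eq:defect}, the third line is bounded by the right-hand side of \eqref{eq:R2}. So is the error made in replacing $\Delta_{\Gamma_h}\chi^e$ by $w=(\Delta_\Gamma\chi)^e$ in the second line. After this replacement, \eqref{eq:green} and \eqref{eq:change} turn the second line into
\[
(g_\psi,w)_{\calK_h}-(\jm{\psi^e},w)_{\calE_h}=-(\bM\nab_\Gamma\psi,\nab_\Gamma\Delta_\Gamma\chi)_\Gamma-(J\Delta_\Gamma\psi,\Delta_\Gamma\chi)_\Gamma .
\]
Adding $0=(\nab_\Gamma\psi,\nab_\Gamma\Delta_\Gamma\chi)_\Gamma+(\Delta_\Gamma\psi,\Delta_\Gamma\chi)_\Gamma$ and the first line, we obtain $-G_h(\psi,\chi)$.
\end{proof}

\section{Convergence Analysis}\label{sec-converge}

Let $e=u^e-u_h$ and $L_h(v)=\langle f,v^\ell\rangle-(f_h,v)_{\Gamma_h}$. The functional $L_h$ vanishes on constants. By \eqref{eq:method} and \eqref{eq:smooth},
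\begin{equation}\label{eq:error}
A_h(e,v)=R_h(u;v)+L_h(v),\qquad |L_h(v)|\lesssim\delta_h|v|_h\qquad\forall v\in V_h .
\end{equation}

\subsection{Energy Estimates}

\begin{lemma}\label{lem:interp}
Let $\Pi_h\psi=\pi_h(S_h\psi)^e$. For $3\le r\le k+1$ and $\psi\in H^r$,
\[
\tbar{\psi^e-\Pi_h\psi}_h\lesssim h^{r-2}\|\psi\|_{H^r},\qquad \tbar{\Pi_h\psi}_h\lesssim\|\psi\|_* .
\]
\end{lemma}

\begin{proof}
Let $z=S_h\psi$. Lemma \ref{lem:ext} and \eqref{eq:spectral} give $\tbar{(\psi-z)^e}_h\lesssim\|\psi-z\|_*\lesssim h^{r-2}\|\psi\|_{H^r}$. The same bound holds for $\tbar{z^e-\pi_hz^e}_h$, by \eqref{eq:tN} and Lemma \ref{lem:interp0}. The second estimate follows from the first with $r=3$ and Lemma \ref{lem:ext}.
\end{proof}

\begin{theorem}[Energy Error]\label{thm:energy}
Let $\Theta_h$ be admissible of order $m$, let $s_h$ be given by \eqref{eq:V} or \eqref{eq:F}, and let $\sigma\ge\sigma_0$. Let $u$ solve \eqref{eq:pde} and let $u_h$ solve \eqref{eq:method}. If $u\in H^r(\Gamma)$ with $3\le r\le k+1$, then
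\[
\tbar{u^e-u_h}_h\lesssim(h^{r-2}+h^m)\|u\|_{H^r(\Gamma)}+\delta_h .
\]
In particular, this bound holds for $\|\nab_{\Gamma_h}^2(u^e-u_h)\|_{\calK_h}$.
\end{theorem}

\begin{proof}
Let $\xi=\Pi_hu-u_h\in V_h$. By Lemma \ref{lem:coercive}, \eqref{eq:error}, \eqref{eq:R1} and Lemma \ref{lem:interp},
\begin{align*}
\tbar{\xi}_h^2&\lesssim A_h(\Pi_hu-u^e,\xi)+R_h(u;\xi)+L_h(\xi)\\
&\lesssim\big(h^{r-2}\|u\|_{H^r}+\epsilon_h\|u\|_{H^3}+\delta_h\big)\tbar{\xi}_h .
\end{align*}
Since $\epsilon_h\le h^{r-2}+h^m$, the triangle inequality and Lemma \ref{lem:interp} finish the proof.
\end{proof}

\subsection{$H^1$ and $L^2$ Estimates}

\begin{theorem}[Lower-Order Norms]\label{thm:lower}
Under the assumptions of Theorem \ref{thm:energy}, for every integer $s$ with $3-k\le s\le1$,
\begin{equation}\label{eq:lower}
\|u-u_h^\ell\|_{H^s(\Gamma)}\lesssim(h^{r-s}+h^{m+1})\|u\|_{H^r(\Gamma)}+\delta_h .
\end{equation}
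In particular, if $u\in H^{k+1}(\Gamma)$, then
\begin{align*}
\|u-u_h^\ell\|_{H^1(\Gamma)}&\lesssim(h^k+h^{m+1})\|u\|_{H^{k+1}(\Gamma)}+\delta_h,\\
\|u-u_h^\ell\|_{L^2(\Gamma)}&\lesssim(h^{\min(k+1,\,2k-2)}+h^{m+1})\|u\|_{H^{k+1}(\Gamma)}+\delta_h .
\end{align*}
\end{theorem}

\begin{proof}
Put $t=4-s$, so that $3\le t\le k+1$. Let $w$ be smooth with $\int_\Gamma w=0$ and $\|w\|_{H^{-s}}=1$. Let $\chi$ be the solution of $\Delta_\Gamma^2\chi=w$ with mean zero, and set $\zeta=\chi^e-\Pi_h\chi$. Then $\|\chi\|_{H^t}\lesssim1$, and Lemma \ref{lem:interp} gives $\tbar{\zeta}_h\lesssim h^{t-2}$ and $\tbar{\Pi_h\chi}_h\lesssim1$. By the definition of $R_h$, the symmetry of $A_h$ and \eqref{eq:error},
\begin{align*}
(w,e^\ell)_\Gamma&=A_h(e,\chi^e)-R_h(\chi;e)\\
&=A_h(e,\zeta)-R_h(u;\zeta)-R_h(\chi;e)+R_h(u;\chi^e)+L_h(\Pi_h\chi).
\end{align*}
Let $\mathsf E=(h^{r-2}+h^m)\|u\|_{H^r}+\delta_h$. Theorem \ref{thm:energy} gives $\tbar{e}_h+\epsilon_h\|u\|_{H^3}\lesssim\mathsf E$. By continuity and \eqref{eq:R1}, the first two terms are $O(h^{t-2}\mathsf E)$ and the third is $O(\epsilon_h\mathsf E)$. By \eqref{eq:G} and \eqref{eq:R2}, the fourth is $O(h^{m+1}\|u\|_{H^3}+\epsilon_h\mathsf E)$. The last is $O(\delta_h)$. Now $\epsilon_h\le h^{t-2}+h^m$, and since $r,t\ge3$ and $m\ge1$,
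\[
(h^{t-2}+h^m)(h^{r-2}+h^m)\lesssim h^{r-s}+h^{m+1}.
\]
Taking the supremum over $w$ proves \eqref{eq:lower} for $e^\ell$ minus its mean.

It remains to bound the mean. We have $\int_\Gamma u=0$ and $\int_\Gamma Ju_h^\ell=0$. By \eqref{eq:JM} and \eqref{eq:smooth},
\[
\Big|\int_\Gamma e^\ell\Big|=\Big|\int_\Gamma(J-1)u_h^\ell\Big|\lesssim h^{m+1}|u_h|_h\le h^{m+1}\big(|u^e|_h+|e|_h\big)\lesssim h^{m+1}\big(\|u\|_{H^r}+\delta_h\big).
\]
This proves \eqref{eq:lower}. The $L^2$ estimate is the case $s=0$ if $k\ge3$, and it follows from the case $s=1$ if $k=2$.
\end{proof}

\begin{remark}
For \eqref{eq:F} and every $0\le\beta_h\lesssim h^{-2}$ we have obtained
\[
\tbar{u^e-u_h}_h\lesssim h\|u\|_{H^3(\Gamma)}+\delta_h,\qquad \|u-u_h^\ell\|_{H^1(\Gamma)}\lesssim h^2\|u\|_{H^3(\Gamma)}+\delta_h .
\]
For $\beta_h=\gamma$ these bounds imply Theorems 5.2 and 5.8 of \cite{NW}. The errors are measured in stronger norms, the solution enters through its $H^3$ norm instead of its $H^4$ norm, and the data error is measured in $H^{-1}$ instead of $L^2$.
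\end{remark}

\section{Examples of Sharpness}\label{sec-sharp}

\subsection{Approximation Errors}
A standard dimension count shows that the terms $h^{r-s}$ and $h^{r-2}$ cannot be improved. We have $\dim V_h\lesssim h^{-2}$. By Weyl's law, some $u\ne0$ in the span of the eigenfunctions with $0<\lambda_i\lesssim h^{-2}$ is $H^s$-orthogonal to the lifts of $V_h$. For every $v\in V_h$ it satisfies
\[
\|u-v^\ell\|_{H^s}\ge\|u\|_{H^s}\gtrsim h^{r-s}\|u\|_{H^r}.
\]
If we require instead that $(\Delta_\Gamma^2u,v^\ell)_\Gamma=0$ for all $v\in V_h$, then \eqref{eq:weak} gives
\[
\|\Delta_\Gamma u\|_\Gamma^2=-(\nab_\Gamma(u-v^\ell),\nab_\Gamma\Delta_\Gamma u)_\Gamma\lesssim|u^e-v|_h\|\Delta_\Gamma u\|_\Gamma ,
\]
and so $|u^e-v|_h\gtrsim h^{r-2}\|u\|_{H^r}$.

In the experiments of \cite{NW} on the unit sphere, the error in the Laplacian decreases faster than $h$. This behavior cannot persist under refinement.

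\begin{proposition}
Let $\Gamma$ be the unit sphere, $k=2$, $\Theta_h={\rm id}$ and $\bn=\nab d$. For each smooth nonconstant $u$ there is $c>0$ such that $\|\Delta_{\Gamma_h}(u^e-v)\|_{\calK_h}\ge ch$ for all $v\in V_h$ and all small $h$.
\end{proposition}

\begin{proof}
On $K\in\calK_h$, with constant normal $\bn_h=x+O(h)$, we have $\Delta_{\Gamma_h}u^e=\Delta u^e-\bn_h^\intercal\nab^2u^e\,\bn_h$ and $\Delta u^e=|x|^{-2}(\Delta_\Gamma u)^e$. Each derivative $\p_iu^e$ is homogeneous of degree $-1$, so $x^\intercal\nab^2(\p_iu^e)\,x=2\p_iu^e$. Since $\Delta_{\Gamma_h}v$ is constant on $K$, it follows that
\[
\nab_{\Gamma_h}\Delta_{\Gamma_h}(u^e-v)=\big(\nab_\Gamma(\Delta_\Gamma u-2u)\big)^e+O(h).
\]
The function $\Delta_\Gamma u-2u$ is not constant, because $u$ is not. Its gradient is therefore bounded away from zero on some open set. By Lemma \ref{lem:large} there are $\gtrsim h^{-2}$ large elements over this set. Each of them contributes $\gtrsim h^4$ to the squared norm.
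\end{proof}

\subsection{Geometric Errors}

\begin{proposition}\label{prop:geom}
Consider \eqref{eq:V} with $\tilde\bn_h=\bn=\nab d$ and $f_h=(f/J)^e$, so that $\delta_h=0$. In each of the following cases there are a fixed smooth solution $u$ and admissible maps of order $m$ for which the stated bound holds for all small $h$.
\begin{itemize}
\item[(a)] If $\Gamma$ is the unit sphere, $k\ge3$ and $m<k$, then $\|u-u_h^\ell\|_\Gamma\gtrsim h^{m+1}$.
\item[(b)] If $\Gamma$ is not a sphere and $m<k-1$, then $\tbar{u^e-u_h}_h\gtrsim h^m$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) Take any smooth $u\neq0$ with mean zero. Let $\alpha=1+h^{m+1}$ and $\Theta_h=\alpha\Psi$, with $\Psi$ from Remark \ref{rem:maps}. This map is admissible of order $m$. The substitution $v\mapsto v(\alpha\,\cdot)$ preserves lifts. It turns $A_h$ into $\alpha^{-2}$ times the form associated with $\Psi$ and the parameters $\alpha\sigma$ and $\alpha^3\gamma$. Hence $u_h^\ell=\alpha^2u_h^0$ on $\Gamma$, where $u_h^0$ is the discrete solution for the latter form with data $f$. As $\Psi$ is admissible of order $k$, Theorem \ref{thm:lower} gives $\|u-u_h^0\|_\Gamma\lesssim h^{k+1}$. Thus $\|u-u_h^\ell\|_\Gamma\ge2h^{m+1}\|u\|_\Gamma-Ch^{k+1}$.

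(b) Let $\bH=\nab^2d$ and $\bZ=({\rm tr}\,\bH)\bP-2\bH$. The surface has a point that is not umbilic, and there the trace-free tangential matrix $\bZ$ has a positive eigenvalue. We can therefore choose a smooth $u$ with mean zero and a smooth cutoff $\theta\ge0$, $\theta\not\equiv0$, such that $\bZ\nab_\Gamma u\cdot\nab_\Gamma u>0$ on the support of $\theta$.

Let $L\ge1$ and $\tau=Lh\le1$. All constants below are independent of $L$. Let $\eta_h$ be the piecewise linear interpolant of $h^{m+1}\cos(u^e/\tau)$, and set $\Theta_h=\Psi+\eta_h\bn$. On each element,
\[
|\eta_h-h^{m+1}\cos(u^e/\tau)|\lesssim h^{m+1}L^{-2},\qquad |\nab\eta_h|\lesssim h^mL^{-1},\qquad \nab^2\eta_h=0 .
\]
As in Remark \ref{rem:maps}, $\Theta_h$ is admissible of order $m$, uniformly in $L$. The surface $\Gamma_h$ is parametrized by $y\mapsto y+\varrho(y)\bn(y)$, where $\varrho\circ\bp=\eta_h$ on $\hat\Gamma_h$. Its metric is $\bG=(\bP+\varrho\bH)^2+\nab_\Gamma\varrho\otimes\nab_\Gamma\varrho$, and so
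\[
\bM-\bP=\varrho\bZ+O(\varrho^2+|\nab_\Gamma\varrho|^2)=h^{m+1}\big(\cos(u/\tau)\bZ+O(L^{-2})\big).
\]

We test with $\chi=\tau^2\theta\sin(u/\tau)$. It satisfies $\|\chi\|_{H^j}\lesssim\tau^{2-j}$, hence $\|\chi\|_*\lesssim1$, and
\[
\nab_\Gamma\Delta_\Gamma\chi=-\tau^{-1}\theta|\nab_\Gamma u|^2\cos(u/\tau)\nab_\Gamma u+O(1).
\]
The first and third terms of $G_h(u,\chi)$ are $O(h^{m+1})$. Consequently,
\begin{gather*}
-G_h(u,\chi)=h^m\big(c_\tau L^{-1}+O(L^{-3})+O(h)\big),\\
c_\tau=\int_\Gamma\theta|\nab_\Gamma u|^2(\bZ\nab_\Gamma u\cdot\nab_\Gamma u)\cos^2(u/\tau).
\end{gather*}
Since $\nab_\Gamma u\ne0$ on the support of $\theta$, the factor $\cos^2(u/\tau)$ converges weakly to $1/2$ there. So $c_\tau\to c_0>0$ as $\tau\to0$.

By \eqref{eq:error}, $A_h(e,\Pi_h\chi)=R_h(u;\chi^e)-R_h(u;\chi^e-\Pi_h\chi)$. Here $\epsilon_h\lesssim h^m$ and $k\ge3$. By \eqref{eq:R2}, the first term is $-G_h(u,\chi)+O(h^{2m})$. By \eqref{eq:R1} and Lemma \ref{lem:interp} with $r=4$, the second is $O(h^mL^{-2})$. Since $\tbar{\Pi_h\chi}_h\lesssim1$, we conclude that
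\[
\tbar{e}_h\gtrsim|A_h(e,\Pi_h\chi)|\ge h^m\big(c_\tau L^{-1}-CL^{-2}-Ch\big).
\]
Fix $L>2C/c_0$ and let $h\to0$.
\end{proof}

Thus, over the class of admissible maps, $m\ge k-1$ is necessary and sufficient for the optimal rates in the energy and $H^1$ norms. For $k\ge3$, the condition $m\ge k$ is necessary and sufficient for the optimal rate in $L^2$. These statements do not exclude faster convergence for a particular family of maps. We also do not prove that the $L^2$ rate $h^2$ for $k=2$ is sharp.

\subsection{The Stabilization Weight}
For the Laplace--Beltrami equation the normal derivative penalty is used with weights of size at most $h^{-1}$ \cite{GLR}. The IP form needs the weight $h^{-3}$.

\begin{proposition}
Let $k\ge2$ and $\sigma>0$, and replace $\gamma h^{-3}$ in \eqref{eq:V} by a weight $\kappa_h\ge0$ with $h^3\kappa_h\to0$. There are a smooth closed surface and a family of uniform meshes such that, for each map in Remark \ref{rem:maps} and all small $h$, some $v\in V_{h,0}$ satisfies $A_h(v,v)<0$.
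\end{proposition}

\begin{proof}
First let $h=1$. Consider the Kuhn triangulation of $\bbR^3$, in which each unit cube is split into six tetrahedra around its diagonal in the direction $(1,1,1)$. Cut it by the plane $x_1+x_2+x_3=\varepsilon$, where $0<\varepsilon<1$. Let $\lambda$ be the hat function of the vertex $(1,1,1)$. On the plane, $\lambda=\min_ix_i$ in the triangle $D=\{x_1,x_2,x_3\ge0\}$, and $\lambda=0$ elsewhere.

The tangential gradient of $\lambda$ has length $\sqrt{2/3}$ in $D$. So the elementwise surface Laplacian of $\lambda^2$ is $4/3$ in $D$ and zero outside. The integral of $\jm{\lambda}$ over $\p D$ is $-\sqrt{2/3}\cdot3\sqrt2\,\varepsilon=-2\sqrt3\,\varepsilon$. By the divergence theorem, its integral over the edges inside $D$ is $2\sqrt3\,\varepsilon$. Hence
\[
(\{\Delta_{\Gamma_h}\lambda^2\},\jm{\lambda})_{\calE_h}=\Big(\frac43-\frac23\Big)2\sqrt3\,\varepsilon=\frac{4\varepsilon}{\sqrt3}.
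\]
Let $w=\lambda^2+t\lambda$ with $0<t\le1$, so that $\jm{w}=(2\lambda+t)\jm{\lambda}$. We have $0\le\lambda\le\varepsilon$ on $D$, the area of $D$ is $O(\varepsilon^2)$, and the edges in $D$ have total length $O(\varepsilon)$. Therefore
\[
a_1(w,w)\le-\frac{8}{\sqrt3}\,t\varepsilon+C\sigma t^2\varepsilon+C(1+\sigma)\varepsilon^2 .
\]
Choosing first $t$ and then $\varepsilon$ small, we obtain $a_1(w,w)=-c<0$.

Now let $\Gamma$ be a smooth closed surface that contains a disc about the origin in the plane $x_1+x_2+x_3=0$, and let $\phi=d$ near $\Gamma$. Near the origin, the maps of Remark \ref{rem:maps} are the identity. Transport the mesh and $w$ by $x\mapsto h\big(x-\frac\varepsilon3(1,1,1)\big)$, and call the resulting function $v\in V_h$. An arbitrarily small further translation ensures that no vertex lies on $\Gamma$. By scaling,
\[
A_h(v,v)\le-\tfrac c2h^{-2}+C\kappa_hh<0
\]
for small $h$. Subtracting the mean of $v$ does not change this value.
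\end{proof}

\appendix

\section{Proof of Theorem \ref{thm:H2} for the Facet Stabilization}\label{sec-app}

Let $v\in V_{h,0}$. On each $T\in\calT_h$, let $\bP_h$ be the orthogonal projection onto the plane of $K=T\cap\Gamma_h$. The matrix fields $B=\nab^2v$ and $Q=\bP_hB\bP_h$ are constant on each $T$. On $K$ we have $\nab_{\Gamma_h}^2v=Q$ and $\Delta_{\Gamma_h}v=\bP_h:B$. It therefore suffices to prove
\begin{equation}\label{eq:goal}
h^2\sum_{T\in\calT_h}|Q_T|^2\lesssim\|v\|_h^2 .
\end{equation}
For a piecewise constant field $X$ put $j(X)^2=\sum_{F\in\calF_h}|[X]_F|^2$. Then $h\,j(B)\lesssim\|[\nab^2v]\|_{\calF_h}\lesssim\|v\|_h$. The chains of Lemma \ref{lem:large} give
\begin{equation}\label{eq:chain}
\sum_{T\in\calT_h}|X_T|^2\lesssim\sum_{T\text{ large}}|X_T|^2+j(X)^2 .
\end{equation}

\textbf{Step 1.} We first show that
\begin{equation}\label{eq:B}
h^4\sum_{T\in\calT_h}|B_T|^2\lesssim\|v\|_h^2 .
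\end{equation}
This estimate, and the use of the Gauss map in its proof, are from \cite[Lemma 4.3]{NW}.

Let $\tilde B$ be a continuous piecewise linear field whose value at each vertex is $B_T$ for some $T\in\calT_h$ containing that vertex. By Lemma \ref{lem:large},
\[
\sum_{T\in\calT_h}\Big(\|B-\tilde B\|_{L^\infty(T)}^2+h^2\|\nab\tilde B\|_{L^\infty(T)}^2\Big)\lesssim j(B)^2 .
\]
The Poincar\'e inequality for $\tilde B$ on $\Gamma_h$ then yields a constant symmetric matrix $\bar B$ with $\|B-\bar B\|_{\Gamma_h}\lesssim j(B)$.

Every unit vector $\be$ is normal to $\Gamma$ at some point. If a constant symmetric matrix $X$ satisfies $\bP:X=0$ on $\Gamma$, then $\be^\intercal X\be={\rm tr}\,X$ for all $\be$. This means $X=({\rm tr}\,X)\mathbf I$, and so $X=0$. By equivalence of norms and $|\bP_h-\bP|\lesssim h$,
\[
|\bar B|\lesssim\|\bP:\bar B\|_\Gamma\lesssim\|\bP_h:\bar B\|_{\Gamma_h}+h|\bar B|\lesssim\|\Delta_{\Gamma_h}v\|_{\calK_h}+j(B)+h|\bar B| .
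\]
Absorbing the last term, we find $\|B\|_{\Gamma_h}\lesssim\|\Delta_{\Gamma_h}v\|_{\calK_h}+j(B)\lesssim h^{-1}\|v\|_h$. Since $h^2\sum_{T\text{ large}}|B_T|^2\lesssim\|B\|_{\Gamma_h}^2$, estimate \eqref{eq:B} follows from \eqref{eq:chain}.

\textbf{Step 2.} Across each face $|[\bP_h]|\lesssim h$. Hence, by \eqref{eq:B},
\[
h^2j(Q)^2\lesssim h^2j(B)^2+h^4\sum_{T\in\calT_h}|B_T|^2\lesssim\|v\|_h^2 .
\]

\textbf{Step 3.} Let $z=S_hv^\ell$. Let $T$ be large, and let $D\subset T\cap\Gamma_h$ be a disc of radius $\approx h$. Choose an affine function $q$ on $D$ with $\|z^e-q\|_D\lesssim h^2\|\nab_{\Gamma_h}^2z^e\|_D$. The inverse estimate for the quadratic polynomial $v-q$ on $D$ gives
\[
h|Q_T|\lesssim h^{-2}\|v-q\|_D\lesssim h^{-2}\|v-z^e\|_D+\|\nab_{\Gamma_h}^2z^e\|_D .
\]
We square, sum, and use \eqref{eq:smooth} and Lemma \ref{lem:ext} to get $h^2\sum_{T\text{ large}}|Q_T|^2\lesssim|v|_h^2$. Together with Step 2 and \eqref{eq:chain}, this proves \eqref{eq:goal}. The argument does not use the term with $\beta_h$. \qed

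\end{document}
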